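\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\IKfour}{\mathsf{IK4}}
\newcommand{\Up}{\mathord{\uparrow}}
\newcommand{\Past}{\blacklozenge}
\newcommand{\Neg}{\mathord{\sim}}
\newcommand{\val}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Decidability Proof for Intuitionistic Modal Logic $\IKfour$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Simpson's intuitionistic modal logic $\IKfour$ has
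the finite model property and is therefore decidable. A countermodel is first
unravelled, so that its modal relation becomes a forest. Call a set of worlds
open if membership in it is always guaranteed by a finite pattern of modal
edges and truth values. A special case of Kruskal's theorem, proved here in
full, shows that there is no infinite disjoint family of non-empty open sets.
A maximal disjoint family of irreducible open sets is then finite, and its
members are the worlds of a finite countermodel. The argument needs no sequent
calculus and no saturation or selection procedure. It also applies to
$\mathsf{IKD4}$ and $\mathsf{IS4}$.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 03B45; Secondary 03B25, 03B20.

\smallskip
\noindent\textbf{Keywords.}
Intuitionistic modal logic, decidability, finite model property, Kruskal's
theorem, irreducible sets.

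\section{Introduction}

A model of intuitionistic modal logic in the sense of Fischer
Servi~\cite{FischerServi1984} and Simpson~\cite{Simpson1994} carries two
relations, a preorder for implication and an accessibility relation for the
modalities, linked by two confluence conditions. The logic $\IKfour$ arises
when accessibility is transitive, and its characteristic axioms are
\[
 \Box A\to\Box\Box A,
 \qquad
 \Diamond\Diamond A\to\Diamond A.
\]
Simpson left its decidability open. Three proofs have recently appeared, and
the purpose of this paper is to give a simpler one.

Piazza~\cite{Piazza2026} proved decidability by ordering the sequents of
Lyon's cut-free nested calculus~\cite{Lyon2021} by homeomorphic embedding. His
argument imports cut-free completeness, lifts every rule along embeddings,
bounds and computes minimal predecessors, and uses Kruskal's
theorem~\cite{Kruskal1960} to stop the resulting saturation. Girlando,
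Kuznets, Marin and Stra{\ss}burger~\cite{GKMS2026}, correcting an earlier
algorithm~\cite{GKMMS2023}, obtained decidability and the finite model
property for $\mathsf{IS4}$ and $\IKfour$. They search for proofs in a fully
labelled calculus with unsound loop rules, which must afterwards be eliminated.
Fern\'andez-Duque~\cite{FernandezDuque2026} gave a model-theoretic proof of the
finite model property, the closest to ours in aim. He extends Fine's selection
method to finite tree-like labelled structures, and shows that an iterative
selection procedure terminates by a transfinite induction based on Kruskal's
theorem. That theorem had been used earlier for the related products of modal
logics with expanding domains~\cite{GKWZ2006}.

Each of the three proofs sets up a process and shows that it stops. We instead
collapse a given countermodel in one step, as in filtration. The obstacle to
doing so is illustrated in~\cite[Section~2]{Piazza2026}. A modal edge may
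enter a class of worlds at one member while another edge leaves it from a
different member. The quotient need not then be transitive, and closing it
transitively can falsify a box formula.

We avoid this by collapsing only sets that are \emph{irreducible} in a
suitable topology, meaning that any two non-empty open subsets meet. The
members that are entered from a given open set form an open subset, and so do
those that see a given open set. If both subsets are non-empty, some member
lies in both, and the two edges compose there. The collapsed relation is thus
already transitive. Irreducibility also yields the confluence conditions and
the truth lemma. Kruskal's theorem is used once, to show that finitely many
irreducible sets suffice.

The ingredients have well-known sources. Unravelling is standard, and the
lifting of paths that it requires is a case of the tree lifting
in~\cite{Simpson1994,Piazza2026}. We follow~\cite{Piazza2026,FernandezDuque2026}
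in applying Kruskal's theorem to modal trees labelled by subformulae, and we
prove the case we need by Nash-Williams's minimal bad sequence
argument~\cite{NashWilliams1963}. The passage from disjoint families to
irreducible sets goes back to Erd\H{o}s and Tarski~\cite{ErdosTarski1943}; see
also~\cite{GoubaultPouzet}. Our irreducible sets play the part of maximal
existential types, whose connection with well-quasi-orders is due to
Pouzet~\cite{Pouzet1972}. The construction was suggested by Blok and van
Alten's use of a well-quasi-order to show that a quotient algebra is
finite~\cite{BlokVanAlten2002}. What we add is the choice of topology and the
observation that its irreducible sets form a countermodel.

\section{Semantic setting}

Formulae are built from propositional variables and $\bot$ by
$\wedge,\vee,\to,\Box,\Diamond$. A \emph{frame} $(W,\leq,R)$ consists of a
non-empty set, a preorder and a transitive relation such that
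\begin{align*}
\tag{F1}
 xRy\leq z &\ \Longrightarrow\ x\leq uRz\ \text{ for some }u,\\
\tag{F2}
 x\leq y\text{ and }xRz &\ \Longrightarrow\ yRu\text{ and }z\leq u\
 \text{ for some }u.
\end{align*}
An \emph{upset} is a set closed upwards under $\leq$, and
$\Up x=\{y:x\leq y\}$. A \emph{model} is a frame with an upset $V(p)$ for each
variable $p$.

We express the semantics through three operations on sets $a\subseteq W$:
\begin{gather*}
 \Diamond a=\{x:xRy\text{ for some }y\in a\},
 \qquad
 \Past a=\{y:xRy\text{ for some }x\in a\},\\
 \Neg a=\{x:\Up x\cap a=\varnothing\}.
\end{gather*}
Thus $\Neg a$ is the largest upset disjoint from $a$. The usual forcing
clauses say that the set $\val A$ of worlds at which $A$ is true is given by
\begin{gather*}
 \val p=V(p),\qquad \val\bot=\varnothing,\qquad
 \val{A\wedge B}=\val A\cap\val B,\qquad
 \val{A\vee B}=\val A\cup\val B,\\
 \val{\Diamond A}=\Diamond\val A,\qquad
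 \val{A\to B}=\Neg(\val A\setminus\val B),\qquad
 \val{\Box A}=\Neg\Diamond(W\setminus\val A).
\end{gather*}
A \emph{countermodel} to $A$ is a model with $\val A\neq W$, and $A$ is
\emph{valid} if it has no countermodel.

The Hilbert system $\IKfour$ has modus ponens and necessitation as rules. Its
axiom schemes are those of intuitionistic propositional logic, the two
displayed in the introduction, and
\begin{gather*}
 \Box(A\to B)\to(\Box A\to\Box B),\qquad
 \Box(A\to B)\to(\Diamond A\to\Diamond B),\qquad
 \Diamond\bot\to\bot,\\
 \Diamond(A\vee B)\to(\Diamond A\vee\Diamond B),\qquad
 (\Diamond A\to\Box B)\to\Box(A\to B).
\end{gather*}
A formula is a theorem of this system if and only if it is
valid~\cite{Simpson1994}. We use this fact only in the last step, to pass from
finite countermodels to a decision procedure.

\begin{lemma}[Confluence and upsets]\label{lem:confluence}
Let $\leq$ be a preorder and $R$ a relation on $W$. Then \textup{F1} holds iff
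$\Past$ sends upsets to upsets, and \textup{F2} holds iff $\Diamond$ does. In
particular, in a model every $\val A$ is an upset.
\end{lemma}

\begin{proof}
Assume F1, let $a$ be an upset, and let $xRy\leq z$ with $x\in a$. The world
$u$ given by F1 lies in $a$, so $z\in\Past a$. Conversely, if $xRy\leq z$ and
$\Past(\Up x)$ is an upset, then it contains $z$, as F1 requires. The second
equivalence is the first one applied to the converse of $R$. The last
assertion follows by induction on $A$.
\end{proof}

\subsection{Why forests suffice}

A \emph{forest} is a set with a strict partial order in which the predecessors
of each point form a finite chain. Every subset of a forest, including the
empty one, is a forest under the induced order.

\begin{lemma}[Unravelling]\label{lem:unravelling}
If $A$ has a countermodel, then it has one in which $(W,R)$ is a forest.
\end{lemma}

\begin{proof}
Given a countermodel $(W,\leq,R,V)$, let $W^*$ be the set of finite paths
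$s=(x_0,\ldots,x_n)$ with $n\geq0$ and $x_0Rx_1R\cdots Rx_n$, and write
$\ell(s)=x_n$. Put $sR^*t$ if $s$ is a proper initial segment of $t$. Put
$s\leq^*t$ if $s$ and $t$ have the same length and are related by $\leq$ in
every coordinate. Then $(W^*,R^*)$ is a forest, $\leq^*$ is a preorder, and
$V^*(p)=\ell^{-1}(V(p))$ is an upset.

If $sR^*t\leq^*t'$, the initial segment of $t'$ of the same length as $s$
witnesses F1. If $s\leq^*s'$ and $sR^*t$, apply F2 in $W$, from left to right,
to the edges of $t$ that are not in $s$. This extends $s'$ to a path $t'$ with
$t\leq^*t'$, which witnesses F2. So we have a model.

The map $\ell$ sends the $R^*$-successors of $s$ to $R$-successors of
$\ell(s)$, by transitivity, and reaches all of them, since any one can be
appended to $s$. It also sends $\Up s$ onto $\Up\ell(s)$: if $\ell(s)\leq z$,
applying F1 to the edges of $s$ from right to left gives a path $s'$ ending in
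$z$ with $s\leq^*s'$. Hence $\ell^{-1}$ commutes with $\Diamond$ and $\Neg$, as
well as with the Boolean operations. By induction on formulae, the truth set of
$A$ in the new model is $\ell^{-1}(\val A)$. This is not $W^*$, because $\ell$
is surjective.
\end{proof}

\section{The homomorphism order}

A \emph{coloured forest} is a forest with a colour assigned to each point. A
\emph{homomorphism} of coloured forests is a map $f$ that preserves colours
and satisfies $xRy\Rightarrow f(x)Rf(y)$, where $R$ denotes the order of either
forest. It need not be injective. Write $F\preceq G$ if there is a
homomorphism from $F$ to $G$. This relation is transitive.

\subsection{Kruskal's theorem for homomorphisms}

The next lemma is a weak form of Kruskal's theorem~\cite{Kruskal1960}, for
which the method of~\cite{NashWilliams1963} gives a short proof. We use
Ramsey's theorem~\cite{Ramsey1930}: if the pairs of natural numbers are divided
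into finitely many classes, then some infinite set has all its pairs in one
class.

\begin{lemma}[Kruskal]\label{lem:kruskal}
If $F_0,F_1,\ldots$ are finite forests coloured from one finite set, then
$F_i\preceq F_j$ for some $i<j$.
\end{lemma}

\begin{proof}
Call an infinite sequence with no such pair \emph{bad}, and suppose that one
exists. Choose $F_0,F_1,\ldots$ in turn, with $F_n$ as small as possible
subject to $F_0,\ldots,F_n$ beginning a bad sequence. The resulting sequence
is bad, so no $F_n$ is empty. Split $F_n$ into a minimal point $r_n$, the set
$G_n=\{x\in F_n:r_nRx\}$, and the remainder $H_n$. As $F_n$ is a forest, no
point of $H_n$ is comparable with a point outside $H_n$. Therefore
$F_i\preceq F_j$ whenever
\[
 r_i\text{ and }r_j\text{ have the same colour},\qquad
 G_i\preceq G_j,\qquad H_i\preceq H_j.
\]

So one of these three conditions fails for each $i<j$. By Ramsey's theorem, the
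same one fails for all pairs from some infinite set $n_0<n_1<\cdots$. It is not
the first, since there are finitely many colours. Hence
$K_{n_0},K_{n_1},\ldots$ is bad, where $K$ stands either for $G$ or for $H$.
Since $K_n\preceq F_n$ for all $n$, the sequence
\[
 F_0,\ldots,F_{n_0-1},K_{n_0},K_{n_1},\ldots
\]
is bad too. But $K_{n_0}$ is smaller than $F_{n_0}$, a contradiction.
\end{proof}

\subsection{Open sets and irreducible sets}

Fix a formula $A_0$ and a countermodel $(W,\leq,R,V)$ to it in which $(W,R)$
is a forest. Let $\Phi$ be the finite set of subformulae of $A_0$, and give
each world $x$ the colour $\{B\in\Phi:x\in\val B\}$. Every subset of $W$ is now
a coloured forest. Homomorphisms are not required to preserve $\leq$.

\begin{definition}[Open sets]\label{def:open}
A set $a\subseteq W$ is \emph{open} if for each $x\in a$ there is a finite set
$F\subseteq W$ containing $x$ such that $f(x)\in a$ for every homomorphism
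$f:F\to W$. We call $F$ a \emph{support} for $x$ in $a$; it need not be a
subset of $a$.
\end{definition}

\begin{lemma}[Properties of open sets]\label{lem:open}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The sets $\varnothing$ and $W$ are open, and so are $\val B$ and
      $W\setminus\val B$ for $B\in\Phi$.
\item If $a$ and $b$ are open, so are $a\cup b$, $a\cap b$, $\Diamond a$ and
      $\Past a$.
\item Every family of pairwise disjoint non-empty open sets is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Homomorphisms preserve colours, so $\{x\}$ is a support for $x$.

(ii) A support in $a$ or in $b$ is a support in $a\cup b$. For $a\cap b$, take
the union of two supports. If $x\in\Diamond a$, choose $y\in a$ with $xRy$ and
a support $F$ for $y$ in $a$. Every homomorphism $f:F\cup\{x\}\to W$ satisfies
$f(x)Rf(y)$ and $f(y)\in a$, so $F\cup\{x\}$ is a support for $x$ in
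$\Diamond a$. The case of $\Past a$ is symmetric.

(iii) Let $a_0,a_1,\ldots$ be non-empty open sets, and choose $x_i\in a_i$
with a support $F_i$. Refine the colouring of $F_i$ by recording whether a
point is $x_i$. Lemma~\ref{lem:kruskal} gives $i<j$ and a homomorphism
$f:F_i\to F_j\subseteq W$ with $f(x_i)=x_j$. Hence $x_j\in a_i\cap a_j$.
\end{proof}

A non-empty open set $c$ is \emph{irreducible} if any two non-empty open
subsets of $c$ meet. Thus, if $c$ meets open sets $a$ and $b$, then it meets
$a\cap b$.

\begin{lemma}[Finitely many irreducible sets suffice]\label{lem:irreducible}
There is a finite family $X$ of irreducible open sets such that every
non-empty open set meets a member of $X$.
\end{lemma}

\begin{proof}
Every non-empty open set $a_0$ contains an irreducible one. Otherwise we could
choose, for each $n$ in turn, disjoint non-empty open sets
$a_{n+1},b_{n+1}\subseteq a_n$. The sets $b_1,b_2,\ldots$ would be pairwise
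disjoint, contrary to Lemma~\ref{lem:open}(iii).

Now choose pairwise disjoint irreducible open sets for as long as possible. By
Lemma~\ref{lem:open}(iii) this ends with a finite family $X$. A non-empty open
set missing every member of $X$ would contain a further irreducible one.
\end{proof}

\section{Finite countermodels and decidability}

The members of $X$ will be the worlds of the finite countermodel. For an open
set $a\subseteq W$, put
\[
 h(a)=\{c\in X:c\cap a\neq\varnothing\}.
\]
For $c,d\in X$, define
\begin{align*}
 c\,R_X\,d &\iff xRy\text{ for some }x\in c\text{ and }y\in d,\\
 c\leq_X d &\iff \text{every open upset that meets $c$ also meets $d$}.
\end{align*}
The relation $\leq_X$ is a preorder. Let $V_X(p)=h(\val p)$ for $p\in\Phi$, and
$V_X(p)=\varnothing$ for the other variables. On subsets of $X$, the operations
$\Diamond,\Past,\Neg$ and the word upset refer to $R_X$ and $\leq_X$.

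\subsection{The collapse}

\begin{lemma}[The collapse preserves the operations]\label{lem:collapse}
Let $a,b\subseteq W$ be open.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $h(a\cup b)=h(a)\cup h(b)$, $h(a\cap b)=h(a)\cap h(b)$ and $h(W)=X$.
      Moreover, $h(a)=\varnothing$ iff $a=\varnothing$.
\item $h(\Diamond a)=\Diamond h(a)$ and $h(\Past a)=\Past h(a)$.
\item The upsets of $X$ are exactly the sets $h(u)$ with $u$ an open upset of
      $W$.
\item If $\Neg a$ is also open, then $h(\Neg a)=\Neg h(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation for $\cap$ holds by irreducibility, and the last assertion by
Lemma~\ref{lem:irreducible}. The rest is immediate.

(ii) For $c\in X$ the set $\Past c$ is open, and $h(\Past c)$ is by definition
the set of $R_X$-successors of $c$. Using (i) in the middle step, we get
\[
 c\cap\Diamond a\neq\varnothing
 \iff \Past c\cap a\neq\varnothing
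 \iff h(\Past c)\cap h(a)\neq\varnothing
 \iff c\in\Diamond h(a).
\]
Exchanging $\Diamond$ and $\Past$ gives the other equation.

(iii) Each such $h(u)$ is an upset by the definition of $\leq_X$. The same
definition says that $\Up c$ is the intersection of those sets $h(u)$ that
contain $c$. Since $X$ is finite, every upset of $X$ is therefore a finite
union of finite intersections of sets $h(u)$. Open upsets are closed under
finite unions and intersections, so the claim follows from~(i).

(iv) The set $h(\Neg a)$ is an upset by (iii), and is disjoint from $h(a)$
by~(i). Any upset of $X$ disjoint from $h(a)$ is $h(u)$ for some open upset
$u$. Then $u\cap a=\varnothing$ by~(i), so $u\subseteq\Neg a$ and
$h(u)\subseteq h(\Neg a)$. Thus $h(\Neg a)$ is the largest upset disjoint from
$h(a)$.
\end{proof}

\begin{proposition}[The finite countermodel]\label{prop:finite}
The structure $(X,\leq_X,R_X,V_X)$ is a countermodel to $A_0$.
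\end{proposition}

\begin{proof}
The numerals (i)--(iv) refer to Lemma~\ref{lem:collapse}. The set $X$ is
non-empty by (i), and each $V_X(p)$ is an upset by (iii).

Suppose that $c\,R_X\,d\,R_X\,e$. Then $d$ meets the open sets $\Past c$ and
$\Diamond e$, so it contains a point $y$ of both. There are therefore $x\in c$
and $z\in e$ with $xRyRz$. Hence $xRz$ and $c\,R_X\,e$, so $R_X$ is transitive.

By (iii), an upset of $X$ has the form $h(u)$ with $u$ an open upset. The sets
$\Diamond u$ and $\Past u$ are open upsets by Lemmas~\ref{lem:confluence}
and~\ref{lem:open}. By (ii) and (iii), $\Diamond h(u)=h(\Diamond u)$ and
$\Past h(u)=h(\Past u)$ are upsets. Lemma~\ref{lem:confluence} now gives F1 and
F2, so the structure is a model.

Write $\val B_X$ for its truth sets. We show by induction that
\[
 \val B_X=h(\val B)\qquad(B\in\Phi).
\]
For variables this is the definition. The cases of $\bot$, $\wedge$, $\vee$ and
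$\Diamond$ follow from (i) and (ii). For the other two cases, note that
$\val B$ and its complement are both open when $B\in\Phi$, so (i) gives
\begin{equation}\label{eq:complement}
 h(W\setminus\val B)=X\setminus h(\val B).
\end{equation}
If $B\to C\in\Phi$, then $a=\val B\cap(W\setminus\val C)$ is open, and so is
$\Neg a=\val{B\to C}$. By (iv), (i), \eqref{eq:complement} and the induction
hypothesis,
\[
 h(\val{B\to C})=\Neg h(a)=\Neg(\val B_X\setminus\val C_X)=\val{B\to C}_X.
\]
If $\Box B\in\Phi$, then $a=\Diamond(W\setminus\val B)$ and
$\Neg a=\val{\Box B}$ are open. In the same way, now using (ii),
\[
 h(\val{\Box B})=\Neg h(a)=\Neg\Diamond(X\setminus\val B_X)=\val{\Box B}_X.
\]

Finally, $W\setminus\val{A_0}$ is a non-empty open set. By (i) and
\eqref{eq:complement}, $X\setminus\val{A_0}_X$ is non-empty.
\end{proof}

\subsection{The decision procedure}

\begin{theorem}[Decidability of $\IKfour$]\label{thm:main}
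Every formula that is not valid on transitive Fischer Servi frames has a finite
countermodel on such a frame. Validity on these frames, and hence theoremhood
in $\IKfour$, is decidable.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:unravelling} and
Proposition~\ref{prop:finite}. Given $A_0$, enumerate in parallel the
derivations of the Hilbert system and the finite structures $(W,\leq,R,V)$,
with $V$ restricted to the variables of $A_0$. Whether such a structure is a
countermodel to $A_0$ is a finite check. Accept when a derivation of $A_0$
appears, and reject when a countermodel appears. If $A_0$ is valid, it has a
derivation and no countermodel. Otherwise it has a finite countermodel and no
derivation. So the procedure halts with the correct answer.
\end{proof}

The proof also covers the other two logics that Simpson left open. Their
frames are those with $R$ serial, for $\mathsf{IKD4}$, and those with $R$
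reflexive, for $\mathsf{IS4}$. The result for $\mathsf{IS4}$ is due
to~\cite{GKMS2026}.

\begin{corollary}[Serial and reflexive frames]
The logics $\mathsf{IKD4}$ and $\mathsf{IS4}$ have the finite model property
and are decidable.
\end{corollary}

\begin{proof}
Seriality says that $\Diamond W=W$. It is preserved by unravelling, and then
$\Diamond X=h(\Diamond W)=X$.

If $R$ is reflexive, let $sR^*t$ in Lemma~\ref{lem:unravelling} mean that $s$
is an initial segment of $t$, not necessarily proper. The same proof gives a
countermodel whose modal relation is the reflexive closure of a forest order.
Define open sets using the strict order. Its homomorphisms also preserve the
reflexive closure, so Lemma~\ref{lem:open} and the rest of the construction
hold unchanged. The relation $R_X$ is reflexive because the members of $X$ are
non-empty.

In both cases the frame conditions and the forcing clauses are first-order.
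The valid formulae are therefore recursively enumerable by G\"odel's
completeness theorem, and decidability follows as before.
\end{proof}

\section{Conclusion}

A countermodel for $\IKfour$ can be collapsed directly to a finite one, once it
has been unravelled and the sets to be collapsed are chosen irreducible. The
forest shape is used only in Lemma~\ref{lem:open}(iii). After that lemma, all
that matters is that we have a lattice of sets which contains the relevant
truth sets and their complements, is closed under $\Diamond$ and $\Past$, and
has no infinite disjoint family. The operation $\Past$ is not expressible in
the language, but closure under it is what gives both transitivity and F1 in
the collapse.

The proof gives no explicit bound on the size of the countermodel, and the
decision procedure is a plain enumeration. The arguments
of~\cite{Piazza2026,GKMS2026} provide further proof-theoretic information,
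namely finite generators for cut-free provability and a terminating proof
search, which we have not pursued here.

\end{document}
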